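# Boolean BI and Classical BI Have No Analytic Bunched Sequent Calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Proof-search in the logic of Bunched Implications (BI) rests on a cut-free sequent calculus. Whether its two main variants, Boolean BI and Classical BI, have such a calculus is a long-standing question. We show that they do not. No finite set of rule schemas over bunched sequents or hypersequents is complete for either logic with the subformula property. This remains true if one adds arbitrary structural rules and all cuts on Boolean combinations of subformulas, and it also holds for the logic of separation algebras. The obstruction comes from proper factors of the multiplicative unit. When there are none, as in heap models, we give a complete analytic calculus for Boolean BI, and an embedding into BI that makes focused proof-search available.

## 1 Introduction

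The *logic of Bunched Implications* (BI) [19] is applied in Separation Logic [16, 22] chiefly through *Boolean BI* (BBI), whose additives are classical. A second variant, *Classical BI* (CBI) [2], makes the multiplicatives classical too. BI has a cut-free sequent calculus [21], which Gheorghiu and Marin [14] used to establish the focusing principle. They observe that the study of goal-directed search stops at BBI and CBI, for which no such calculus is known. In this paper we prove that none exists.

As in [14], a sequent calculus is label-free and its contexts are bunches. Both logics have cut-free systems of richer kinds: there are display calculi for each [1, 2], and nested [20] and labelled [15] calculi for BBI. All of these can record that one world *extends* another, whereas a bunch records how a world *factors*. Brotherston [1] argued informally that bunched calculi are unlikely to exist. Ciabattoni and Ramanayake [7] obtained bunched hypersequent calculi for logics close to BBI, but not for BBI itself. The undecidability of the two logics [3, 17] does not settle the matter, since BI is also undecidable [12].

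An impossibility result is only as strong as its notion of calculus. The closest precedent, for the modal logic S5, concerns particular rule formats [18], and S5 does have the subformula property once cuts on subformulas are allowed [23]. We therefore allow hypersequents, multiple conclusions, rules acting at any depth, arbitrary structural rules, and analytic cuts. Apart from soundness, we ask only that a rule inspect a bounded number of multiplicative implications.

The difficulty is as follows. To refute φ −∗ ψ at an inner node of a bunch, one passes to an extension of that node and forgets its surroundings. If the unit has proper factors, a chain of such extensions can return to its starting point. This reveals a factorisation that no subformula records. We build valid formulas from four such loops, tied together by a parity condition. For each formula we then give many "countermodels", each wrong about a single subformula, which bunches cannot tell apart. No rule can detect all the errors at once.

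Section 2 presents the logics and defines a calculus. Section 3 contains the impossibility theorem: Section 3.1 gives the method, Sections 3.2 and 3.3 the formulas and the models, and Section 3.4 the proof. Section 4 treats BBI with an indivisible unit, for which we obtain an analytic calculus and focusing. Section 5 discusses what remains open.

## 2 Presentations of BBI and CBI

### 2.1 Syntax and Semantics

**Definition 1 (Formula).** The formulas of BBI are given by the following grammar, where A is a propositional letter:

φ ::= A | I | ¬φ | φ ∧ φ | φ ∗ φ | φ −∗ φ.

The formulas of CBI may also use the multiplicative negation ∼φ. The symbols ⊥, ⊤, ∨ and → are the usual Boolean abbreviations.

**Definition 2 (Model).** A *model* is a set of worlds with a commutative and associative operation ∘, whose values are sets of worlds, and a world e such that x ∘ e = {x} for all x. It is *classical* if there is a world ∞ such that each x has a unique −x with ∞ ∈ x ∘ −x. It is a *separation algebra* [5] if ∘ is a cancellative partial function.

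A valuation assigns a set of worlds to each letter. The Boolean connectives are read classically, and:

- x ⊨ I iff x = e;
- x ⊨ φ ∗ ψ iff x ∈ u ∘ v for some u ⊨ φ and v ⊨ ψ;
- x ⊨ φ −∗ ψ iff w ⊨ ψ whenever w ∈ x ∘ u and u ⊨ φ;
- x ⊨ ∼φ iff −x ⊭ φ.

BBI is the set of formulas that hold everywhere in all models [13]. CBI is the corresponding set for classical models [2]. Below, 𝒦 is a class of models, all of them classical if ∼ is in the language.

### 2.2 Sequent Calculi

**Definition 3 (Sequent).** A *bunch* is built from formulas and the units ∅₊ and ∅× by the context-formers ";" and ",". These four symbols are read as ⊤, I, ∧ and ∗, respectively. A *sequent* Γ ⇒ is *true* under a valuation if no world satisfies Γ. A *hypersequent* is a finite set of sequents, and is true if one of them is. It is *valid* if it is true under every valuation on every model in 𝒦.

The one-sided notation loses nothing. The usual sequent Γ ⇒ φ is (Γ; ¬φ) ⇒, and additive multiple conclusions are treated likewise. In CBI one may also have a bunch Θ on the right, read with ∨ and the multiplicative disjunction. Such a sequent is ((Γ, Θ′); ¬∼I) ⇒, where Θ′ prefixes each formula of Θ with ∼. This is because ¬∼I holds exactly at ∞.

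**Definition 4 (Calculus).** A *rule* consists of finitely many premisses and a conclusion, all hypersequents. It is *admissible* if every substitution instance with valid premisses has a valid conclusion. Its *width* is the number of its distinct subformulas of the form φ −∗ ψ.

A *bunched calculus* for 𝒦 is a set of inferences for which there is a number d, its width, such that each inference is a substitution instance of an admissible rule of width at most d.

Every finite list of validity-preserving schemas is a bunched calculus, whether its metavariables stand for formulas, bunches, bunches with a hole, or hypersequents. Given an instance of a schema, put a fresh letter for each formula variable, and for each formula inside the value of any other metavariable. The result is an admissible rule with no more occurrences of −∗ than the schema has. Side conditions that discard instances are harmless. Cuts and structural rules have width 0, so any number of sound ones may be added.

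**Definition 5 (Analytic Calculus).** Let Cl(φ) be the closure of I and the subformulas of φ under the Boolean connectives, and under ∼ if it is in the language. A calculus is *analytic* if, for every valid φ, the sequent ¬φ ⇒ has a derivation whose bunches are all built from formulas in Cl(φ).

In particular, a complete cut-free calculus with the subformula property is analytic. The next lemma is a standard argument for discriminator varieties (cf. [4]).

**Lemma 6.** *Suppose a rule is admissible and some substitution π₀ makes its premisses valid. Then the rule preserves truth under every valuation on every model in 𝒦.*

*Proof.* The formula □χ := ⊤ ∗ (I ∧ (⊤ −∗ χ)) holds everywhere if χ does, and nowhere otherwise. So some conjunction θ of disjunctions of formulas □¬Γ holds everywhere if the premisses are true, and nowhere otherwise. Put

π(A) := (θ ∧ A) ∨ (¬θ ∧ π₀(A)).

Under a valuation that makes the premisses true, π(A) is equivalent to A. Under any other it is equivalent to π₀(A). Thus π makes the premisses valid, and so it makes the conclusion valid. Under a valuation of the first kind, this says that the conclusion itself is true. ∎

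## 3 The Absence of Analytic Systems

### 3.1 Locality

**Definition 7 (Pseudo-valuation).** Let N be a formula whose main connective is −∗. A *pseudo-valuation with defect N* assigns a set of worlds to every formula, and obeys the satisfaction clauses at every formula other than N.

Satisfaction of bunches and truth of hypersequents are defined from these sets as before.

**Lemma 8 (Locality).** *Take d + 1 pseudo-valuations with distinct defects, on models in 𝒦, that make the same hypersequents over Cl(φ) true. Then they make true every hypersequent that has a derivation over Cl(φ) in a calculus of width d.*

*Proof.* We use induction on the derivation. Its last inference is π(R), for a substitution π and an admissible rule R of width at most d. One of the pseudo-valuations, say v, has a defect that is not the image under π of any −∗-subformula of R.

Define a genuine valuation by u(A) := v(π(A)). By induction on χ, we have u(χ) = v(π(χ)) for every subformula χ of R. The premisses of π(R) are true under v by the induction hypothesis, so those of R are true under u.

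The premisses of π(R) are also valid, being derivable, so Lemma 6 applies. The conclusion of R is therefore true under u. Hence the conclusion of π(R) is true under v, and so under all the pseudo-valuations. ∎

### 3.2 A Family of Valid Formulas

Fix m ≥ 2. We use letters y, p, c, q and r_{j,b}, where j ∈ {1,2,3,4} and b ∈ {0,1}. Write ◇_χ ψ for ¬(χ −∗ ¬ψ), and let Y_l be y ∗ ⋯ ∗ y with l factors. Define

- C₀ := ¬(p ∗ (Y_m ∧ ¬I));
- C_{l+1} := ◇_y C_l;
- X_j := p ∧ ◇_y((r_{j,0} ∨ r_{j,1}) ∧ C_{m−1}).

The indices fall into two *sides*, and we always take s ∈ {1,2} and t ∈ {3,4}. A pair of bits (b, b′) is *legal* for (2,4) if b ≠ b′. It is legal for the other three pairs (s,t) if b = b′.

No assignment of bits to the four indices is legal on all four pairs, although any three of the conditions can be met. This is the parity pattern familiar from [8].

Let B_t be the disjunction of the formulas (r_{s,b} ∗ r_{t,b′}) ∗ ⊤, over all s and all (b, b′) illegal for (s,t). Finally, put

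φ_m := ¬( (X₁ ∗ c) ∧ (X₂ ∗ c) ∧ ◇_{X₃}(q ∧ ¬B₃) ∧ ◇_{X₄}(q ∧ ¬B₄) ).

**Lemma 9 (Validity).** *The formula φ_m holds everywhere in every model.*

*Proof.* We first show that every x ⊨ X_j has a factor satisfying r_{j,0} or r_{j,1}. Unfolding X_j gives worlds x = w₀, w₁, …, w_m. Each is obtained from the previous one by composing with a world satisfying y. Moreover, w₁ ⊨ r_{j,0} ∨ r_{j,1} and w_m ⊨ C₀.

By associativity, w_m ∈ x ∘ u for some u ⊨ Y_m. Since x ⊨ p and w_m ⊨ C₀, we must have u = e. Hence w_m = x, and w₁ is a factor of x.

Now suppose φ_m fails at n. Then n has factors x₁ ⊨ X₁ and x₂ ⊨ X₂. For each t there are also x_t ⊨ X_t and n_t ∈ n ∘ x_t with n_t ⊭ B_t. Choose bits b_j such that x_j has a factor satisfying r_{j,b_j}. By associativity and commutativity, n_t ⊨ (r_{s,b_s} ∗ r_{t,b_t}) ∗ ⊤ for all s and t. So the bits are legal on all four pairs, which is impossible. ∎

### 3.3 The Models

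Fix i with 1 ≤ i < m. We construct a model M_i. The loop required by X_j will be either *closed*, as in the proof above, or *open*, in which case it breaks off after i steps.

**Paths.** Take generators a_{k,l}, for k ∈ ℕ and 1 ≤ l ≤ m, and z₁, …, z_i. The monomial a_{k,1} ⋯ a_{k,m} is called *block k*. Let P be the commutative monoid on these generators in which every block equals 1.

We identify each g ∈ P with its unique representative monomial that contains no whole block, and write |g| for its degree. The elements with no z form a group G. We call g *good* if, as a monomial, it divides a block or divides z₁ ⋯ z_i.

**Definition 10 (Plan).** A *plan* consists of:

- a set K of *closed* indices, at most one from each side, the other indices being *open*;
- a number k_j ∈ ℕ for each j ∈ K;
- bits b₁, …, b₄ that are legal on every pair (s,t) that meets K.

**Worlds.** Consider the commutative monoid generated by x₁, …, x₄, c₁, c₂ subject to x₁c₁ = x₂c₂, and call this common product n. A *shape* is a divisor of nx₃ or nx₄. Thus the shapes are

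1, x_s, c_s, n, x_t, x_s x_t, c_s x_t, n x_t.

Take one copy of this monoid for each plan, and form the direct sum of P and all the copies. This is a cancellative monoid. A *skeleton* is a shape in one of the copies; the skeleton 1 is common to all of them.

Let W be the set of elements σg, where σ is a skeleton and g ∈ P, subject to one condition:

> g ∈ G, unless σ = 1 or σ is an x_j that is open in its plan.

The set W is closed under divisors. It is therefore a separation algebra, with a product defined exactly when its value lies in W.

To obtain a classical model we adjoin duals in the standard way. The worlds of M_i are the elements w ∈ W together with copies w̄. Products in W are unchanged, and

w ∘ v̄ = v̄ ∘ w := {ū : uw = v},  w̄ ∘ v̄ := ∅.

Every bracketing of w, w′ and v̄ gives {ū : uww′ = v}, and every product involving two barred worlds is empty. So ∘ is associative. It is a cancellative partial function, with unit 1. Taking ∞ to be the dual of 1 gives −w = w̄. Hence M_i is a classical separation algebra.

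**The pseudo-valuation.** All letters fail at barred worlds. On W:

- y holds at the generators of P;
- p holds at the worlds x_j;
- c holds at the worlds c_s g;
- q holds at the worlds n x_t g;
- r_{j,b} holds at x_j g if the plan has b_j = b and either j is closed and g contains a generator from block k_j, or j is open and g contains some z.

Let N_i be y −∗ ¬C_{m−i−1}, so that C_{m−i} is ¬N_i. The pseudo-valuation v_i follows the satisfaction clauses, except that the worlds x_j z₁ ⋯ z_i, for j open, are removed from the value of N_i. The defects N₁, …, N_{m−1} are distinct.

**Lemma 11 (Values).** *Under v_i:*

1. *Y_l holds exactly at those g ∈ P with |g| = l, and also at 1 if l = m.*
2. *For 0 ≤ l < m, C_l fails exactly at the worlds x_j g such that |g| = m − l and g is not good.*
3. *◇_y((r_{j,0} ∨ r_{j,1}) ∧ C_{m−1}) holds exactly at the worlds x_j g, and X_j exactly at the worlds x_j.*
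4. *If (b, b′) is illegal for (s,t), then r_{s,b} ∗ r_{t,b′} holds nowhere.*
5. *X_s ∗ c and ◇_{X_t}(q ∧ ¬B_t) hold exactly at the worlds ng.*

*Proof.* (1) A product of l ≤ m generators has degree l unless it is a block.

(2) By (1), C₀ fails exactly at the worlds x_j g with |g| = m. No such g is good.

For the inductive step, suppose l + 1 < m. Any world can be multiplied by any a_{k,l′}, and this changes neither its skeleton nor whether it is barred. So C_{l+1} can fail only at a world x_j g. There are three cases.

- *|g| ≠ m − l − 1.* Multiply by a generator from a block not occurring in g. The degree becomes |g| + 1 ≠ m − l, so C_l holds at the result. Thus C_{l+1} holds at x_j g.
- *|g| = m − l − 1 and g is not good.* Multiplying by a generator cannot complete a block, since g would then divide that block. The result therefore has degree m − l and is not good, so C_l fails there. The defect concerns only a good element, so C_{l+1} fails at x_j g.
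- *|g| = m − l − 1 and g is good.* If g properly divides a block or z₁ ⋯ z_i, multiply by a missing generator. The result is good, possibly 1, so C_l holds there. Otherwise g = z₁ ⋯ z_i and l + 1 = m − i, and C_{l+1} holds by the defect.

(3) Every generator is good, so C_{m−1} holds everywhere by (2). It remains to reach r_{j,b_j} from x_j g by one generator. If j is open, use z₁. If j is closed, use a generator from block k_j, choosing one that already occurs in g if possible; this does not complete the block. No other world has such a successor, as generators do not change skeletons.

(4) If x_s g · x_t g′ is defined, then both factors belong to one plan and g, g′ ∈ G. If the factors satisfy r_{s,b} and r_{t,b′}, then s and t must both be closed. So (b, b′) = (b_s, b_t), which is legal.

(5) This follows from (3) and (4), the latter showing that B_t holds nowhere. ∎

By (5), φ_m fails under v_i at the world n of any plan. The lemma also determines the value of every subformula of φ_m, and so gives the following.

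**Corollary 12.** *All barred worlds satisfy the same subformulas of φ_m. The subformulas satisfied by σg ∈ W depend only on the shape of σ, the degree of g, whether g is good, and which letters r_{j,b} hold at σg. Neither description depends on i.*

### 3.4 Incompleteness

It remains to show that bunches cannot locate the defect. The idea is that an open loop can be mapped onto part of a closed one. Only one index on each side may be closed, but from x_j a bunch cannot see the other index on the side of j.

**Lemma 13 (Simulation).** *Let 1 ≤ i, i′ < m. A bunch over Cl(φ_m) that is satisfied at some world under v_i is satisfied at some world under v_{i′}.*

*Proof.* Define a homomorphism h : P → G by

h(a_{k,l}) := a_{k+1,l},  h(z_l) := a_{0,l}.

Since i < m, the image of a monomial containing no whole block contains none either. So h preserves degree, and h(g) is good exactly when g is. Further, h(g) meets block k + 1 exactly when g meets block k. It meets block 0 exactly when g contains some z.

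*Target plans.* To each skeleton σ ≠ 1, with plan ν, we assign a plan ν′.

- If σ is not an open x_j, then ν′ is ν with each number k_j increased by one.
- Suppose σ is an open x_j. Close j, with k_j = 0, and make the other index on its side open. If ν has a closed index on the opposite side, keep it closed and increase its number by one. The indices now closed keep their bits. If there are two of them, their pair is legal, because it met the closed set of ν. Each remaining index is paired with at most one closed index, so its bit can be chosen to make ν′ a plan.

Define H_σ(τg) := τ′h(g), where τ is a skeleton of ν and τ′ is the skeleton of the same shape in ν′. Since h(g) ∈ G, this is a world of M_{i′}, and H_σ preserves defined products. We use H_σ on two subsets of W:

- U_σ consists of the worlds whose skeleton is a multiple of σ.
- D_σ consists of the worlds τg such that τ divides σ or στ is a skeleton, and such that g ∈ G unless τ ∈ {1, σ}.

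The set D_σ is closed under divisors. Moreover,

(†) if w ∈ U_σ and wv ∈ W, then wv ∈ U_σ and v ∈ D_σ.

Indeed, let v have skeleton τ. Then στ divides the skeleton of wv. If v contains some z, the skeleton of wv is a single x_j, so τ = 1.

*On D_σ ∪ U_σ, the map H_σ preserves and reflects the subformulas of φ_m.* By Corollary 12 and the properties of h, we need only check the letters r at a world x_l g.

Suppose σ = x_l is open. Then l is closed in ν′ with the same bit and with number 0, and g contains some z exactly when h(g) meets block 0.

In every other case g ∈ G, and l has the same status in ν and ν′. For when σ is an open x_j, the only other x_l occurring in D_σ lie on the opposite side. If l is open, no letter r holds at the world or at its image. If l is closed, its bit is unchanged and its block is shifted exactly as h shifts it.

*The relation.* Relate worlds of M_i to worlds of M_{i′} as follows, with σ ranging over the skeletons other than 1:

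- w is related to H_σ(w), for w ∈ D_σ;
- −w is related to −H_σ(w), for w ∈ U_σ;
- −g is related to −h(g), for g ∈ P.

Every world of M_i is related to some world, since P ⊆ D_σ and each σg lies in D_σ ∩ U_σ. Related worlds satisfy the same subformulas of φ_m, and so do their duals, by the previous step and Corollary 12. Hence they satisfy the same formulas of Cl(φ_m).

Each factorisation of a world is matched by a factorisation of any related world into related factors. We check the three kinds of pair.

- The factors of w ∈ D_σ lie in D_σ, and H_σ preserves their product.
- The factorisations of −w, for w ∈ U_σ, are v ∘ −(wv) with wv ∈ W. By (†), they are matched by H_σ(v) ∘ −H_σ(wv).
- The factorisations of −g are v ∘ −(gv). If v ∈ P, they are matched by h(v) ∘ −h(gv). Otherwise let σ be the skeleton of v. Then v ∈ D_σ, gv ∈ U_σ and H_σ(gv) = h(g)H_σ(v), so H_σ gives the match.

By induction on bunches, a bunch satisfied at a world is satisfied at every related world. ∎

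**Theorem 14 (No Analytic Calculus).** *If 𝒦 contains every classical separation algebra, then no bunched calculus for 𝒦 is analytic. In particular, BBI, CBI and the logic of separation algebras have no analytic bunched sequent or hypersequent calculus.*

*Proof.* Suppose a calculus of width d is analytic, and put m = d + 2. By Lemma 9, the sequent ¬φ_m ⇒ has a derivation over Cl(φ_m).

The d + 1 pseudo-valuations v₁, …, v_{m−1} have distinct defects. By Lemma 13 they make the same hypersequents over Cl(φ_m) true. By Lemma 8 they therefore make ¬φ_m ⇒ true. But ¬φ_m holds at n, by Lemma 11. ∎

## 4 An Analytic System

The unit of a model is *indivisible* if e ∈ x ∘ y implies x = y = e. This holds in heap models, and it fails in M_i. Write BBIⁱ for the logic of all models with an indivisible unit, in the language without ∼.

### 4.1 The Calculus

Write Γ(Δ) for a bunch with a distinguished sub-bunch Δ. The following system is in the style of the KE tableaux of [9].

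**Definition 15 (System LBBIⁱ).** The axioms are the sequents Γ(Θ) ⇒, where Θ has one of the forms

| | | |
|---|---|---|
| φ; ¬φ | φ; ψ; ¬(φ ∧ ψ) | ∅×; ¬I |
| (φ, ψ); ¬(φ ∗ ψ) | (φ −∗ ψ, φ); ¬ψ | I; (¬I, Δ) |

The structural rules are those of BI: weakening and contraction for ";", and the commutative monoid laws for both context-formers. The remaining rules are:

| Rule | Premisses | Conclusion |
|---|---|---|
| ∧ | Γ(φ; ψ) ⇒ | Γ(φ ∧ ψ) ⇒ |
| ∗ | Γ(φ, ψ) ⇒ | Γ(φ ∗ ψ) ⇒ |
| I | Γ(∅×) ⇒ | Γ(I) ⇒ |
| Split | Γ(Δ; φ) ⇒ and Γ(Δ; ¬φ) ⇒ | Γ(Δ) ⇒ |
| Jump | (Δ, φ); ¬ψ ⇒ | Γ(Δ; ¬(φ −∗ ψ)) ⇒ |

Soundness is immediate, since a bunch with an unsatisfiable sub-bunch is unsatisfiable. Only the last axiom uses indivisibility.

### 4.2 Completeness

Fix a formula φ₀, and let F consist of I and the subformulas of φ₀. A *lattice monoid* is a bounded distributive lattice with a commutative monoid (∗, 1) that distributes over finite joins, including the empty one.

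**Definition 16 (Reading).** A *reading* in a lattice monoid assigns to each φ ∈ F an element [φ] that has a complement [φ]′. Whenever the formulas concerned are in F, it must satisfy:

1. [¬φ] = [φ]′, [φ ∧ ψ] = [φ] ∧ [ψ], [φ ∗ ψ] = [φ] ∗ [ψ] and [I] = 1;
2. x ∗ [φ] ≤ [ψ] iff x ≤ [φ −∗ ψ], for all x;
3. (1′ ∗ ⊤) ∧ 1 = ⊥.

**Lemma 17 (Representation).** *If φ₀ is valid in BBIⁱ, then [φ₀] = ⊤ in every reading.*

*Proof.* We begin with the usual prime filter construction (see [10]). For prime filters, put R ∈ P ∘ Q when P ∗ Q ⊆ R. The *type* of P is {φ ∈ F : [φ] ∈ P}. Call P a *unit* if 1 ∈ P.

Suppose A and B are filters, R is prime, and A ∗ B ⊆ R. Then {a : a ∗ b ∉ R for some b ∈ B} is an ideal disjoint from A. So A extends to a prime filter A′ with A′ ∗ B ⊆ R. Applying this to the evident generated filters shows:

- ∘ is associative;
- every P has a unit U with P ∈ P ∘ U;
- [φ ∗ ψ] ∈ R iff R ∈ P ∘ Q for some P ∋ [φ] and Q ∋ [ψ];
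- [φ −∗ ψ] ∉ P iff there are Q ∋ [φ] and R ∈ P ∘ Q with [ψ] ∉ R.

For the last item, condition 2 shows that the filter generated by P ∗ [φ] omits [ψ] when [φ −∗ ψ] ∉ P.

If U is a unit and R ∈ P ∘ U, then P ⊆ R. As each [φ] is complemented, P and R then have the same type. In particular, two units with a nonempty product have the same type.

Suppose P ∈ P ∘ U′, and let U be any unit with P ∘ U ≠ ∅. Associativity gives U ∘ U′ ≠ ∅. So all such units U share one type, which we call τ(P). If P is a unit, τ(P) is its own type. If R ∈ P ∘ Q, associativity likewise gives τ(P) = τ(Q) = τ(R).

Now suppose [φ₀] ≠ ⊤. Choose a prime filter P₀ omitting [φ₀], and keep only the prime filters P with τ(P) = τ(P₀). Form a model whose worlds are the non-units among these, together with a new world e of type τ(P₀). Non-units compose as before, and e is an exact unit. By condition 3, products of non-units contain only non-units. So this is a model, and its unit is indivisible.

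Let f send the units to e and fix the non-units. It is onto and preserves types. We compare compositions on the two sides.

- Each composition in the new model has the same three types as a composition of prime filters. For w ∈ w ∘ e, use P ∈ P ∘ U with f(P) = w.
- Each composition R ∈ P ∘ Q has the same three types as a new composition with first argument f(P), and as one with result f(R). This is clear if P and Q are non-units. If Q is a unit, use w ∈ w ∘ e with w = f(P) or w = f(R). If P is a unit, use f(R) ∈ e ∘ f(R).

Let a letter hold at the worlds whose type contains it. By induction, using these two facts for ∗ and −∗, each φ ∈ F holds exactly at the worlds whose type contains it. So φ₀ fails at f(P₀). ∎

The next proof uses the familiar algebraic method for cut-elimination (cf. [11]).

**Theorem 18 (Completeness of LBBIⁱ).** *If φ₀ is valid in BBIⁱ, then ¬φ₀ ⇒ has a derivation in LBBIⁱ using only formulas of F and their negations.*

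*Proof.* Restrict bunches and derivations to these formulas. If Δ ⇒ is derivable then so is every Γ(Δ) ⇒, by induction on the derivation; in the case of Jump the premiss is left unchanged.

For finite sets X and Y of bunches, write X ≼ Y if the following holds for every context Γ(·): whenever Γ(Δ) ⇒ is derivable for all Δ ∈ Y, it is derivable for all Δ ∈ X.

Apply ";" and "," to sets elementwise. Composing contexts shows that ≼ is compatible with these operations and with union. By the structural rules, the quotient is a lattice monoid, with meet ";", product ",", join ∪, top {∅₊}, unit {∅×} and bottom ∅. A set represents ⊥ exactly when all its members are derivable.

Put [φ] := {φ}. Split and the first axiom show that {¬φ} is its complement. We check that this is a reading.

- In condition 1, the rules ∧, ∗ and I give one inequality each. The corresponding axioms give the converse, since x ∧ [χ]′ = ⊥ implies x ≤ [χ].
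- In condition 2, the axiom for −∗ gives the direction from right to left. If X ∗ [φ] ≤ [ψ], then (Δ, φ); ¬ψ ⇒ is derivable for each Δ ∈ X. Jump then gives X ∧ [φ −∗ ψ]′ = ⊥.
- Condition 3 is the last axiom.

By Lemma 17, [φ₀]′ = ⊥. That is, ¬φ₀ ⇒ is derivable. ∎

### 4.3 Focusing

Readings can be described inside BI itself. In this subsection ⊤, ⊥, ∨ and → are the primitive connectives of BI. Take fresh letters p_φ and n_φ for φ ∈ F, and consider these conditions, counting an equation as two inequalities:

- ⊤ ≤ p_φ ∨ n_φ and p_φ ∧ n_φ ≤ ⊥;
- p_{¬φ} = n_φ and p_I = I;
- p_{φ•ψ} = p_φ • p_ψ, for • ∈ {∧, ∗, −∗};
- (n_I ∗ ⊤) ∧ I ≤ ⊥.

Let θ be the conjunction of I and the formulas L −∗ R, one for each inequality L ≤ R. Let ψ be ⊤ −∗ p_{φ₀}.

**Theorem 19 (Embedding).** *The formula φ₀ is valid in BBIⁱ if and only if BI proves the sequent*

I ∧ ((θ −∗ ψ) → ψ) ⇒ ψ.

*Proof.* Write η for the antecedent. Suppose φ₀ is valid. In the Lindenbaum algebra of BI, put x ≼ y when θᵏ ∗ x ≤ y for some k, where powers are taken with respect to ∗.

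Since θ ≤ I, this preorder is compatible with ∧, ∨ and ∗. Also x ∗ a ≼ b iff x ≼ a −∗ b. The listed inequalities hold in the quotient, so [φ] := p_φ is a reading. Lemma 17 gives θᵏ ≤ ψ for some k, and hence η ∗ θᵏ ≤ ψ.

If η ∗ θʲ⁺¹ ≤ ψ, then η ∗ θʲ ≤ η ∧ (θ −∗ ψ) ≤ ψ. Descending on j gives η ≤ ψ.

Conversely, suppose φ₀ fails somewhere in a model with an indivisible unit. Interpret p_φ as φ and n_φ as ¬φ. Then θ and η both hold exactly at e, while ψ fails at e. As BI is sound for this model, the sequent is unprovable. ∎

Gheorghiu and Marin [14] show that every polarisation of a BI-provable sequent has a proof in their focused system. By Theorem 19, focused proof-search in that system is therefore a complete procedure for BBIⁱ. Since BBIⁱ is undecidable [3], the theorem also gives another route to the undecidability of BI, first proved in [12].

## 5 Conclusion

We have shown that Boolean BI and Classical BI have no cut-free bunched sequent calculus with the subformula property, and that hypersequents, structural rules and analytic cuts do not repair this. A system of bounded width with the subformula property must use more structure than bunches provide, as the display, nested and labelled calculi do. For Boolean BI the obstruction disappears when the unit is indivisible, and there both analytic and focused proof-search are complete.

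Theorem 14 concerns the subformula property, and does not exclude every weaker form of control over cuts. The proof of Lemma 9 passes through the formulas r_{j,b} ∗ ⊤, which lie only just outside Cl(φ_m). It is natural to ask whether BBI has a *bounded-analytic* calculus in the sense of [6], with cut formulas drawn from finitely many templates. We also leave open the cases of De Morgan BI and of CBI with an indivisible unit.

## References

1. Brotherston, J.: Bunched logics displayed. Studia Logica 100 (2012)
2. Brotherston, J., Calcagno, C.: Classical BI: its semantics and proof theory. Logical Methods in Computer Science 6(3) (2010)
3. Brotherston, J., Kanovich, M.: Undecidability of propositional separation logic and its neighbours. Journal of the ACM 61(2) (2014)
4. Burris, S.: Discriminator varieties and symbolic computation. Journal of Symbolic Computation 13 (1992)
5. Calcagno, C., O'Hearn, P., Yang, H.: Local action and abstract separation logic. In: LICS (2007)
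6. Ciabattoni, A., Lang, T., Ramanayake, R.: Bounded-analytic sequent calculi and embeddings for hypersequent logics. Journal of Symbolic Logic 86 (2021)
7. Ciabattoni, A., Ramanayake, R.: Bunched hypersequent calculi for distributive substructural logics. In: LPAR-21 (2017)
8. Clauser, J., Horne, M., Shimony, A., Holt, R.: Proposed experiment to test local hidden-variable theories. Physical Review Letters 23 (1969)
9. D'Agostino, M., Mondadori, M.: The taming of the cut. Journal of Logic and Computation 4 (1994)
10. Docherty, S., Pym, D.: Stone-type dualities for separation logics. Logical Methods in Computer Science 15(1) (2019)
11. Galatos, N., Jipsen, P.: Distributive residuated frames and generalized bunched implication algebras. Algebra Universalis 78 (2017)
12. Galatos, N., Jipsen, P., Knudstorp, S.B., Ramanayake, R.: The logic of bunched implications is undecidable. In: LICS (2026), arXiv:2603.01595
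13. Galmiche, D., Larchey-Wendling, D.: Expressivity properties of Boolean BI through relational models. In: FSTTCS (2006)
14. Gheorghiu, A., Marin, S.: Focused proof-search in the logic of bunched implications. In: FoSSaCS (2021), arXiv:2010.08352
15. Hóu, Z., Tiu, A., Goré, R.: A labelled sequent calculus for BBI: proof theory and proof search. In: TABLEAUX (2013)
16. Ishtiaq, S., O'Hearn, P.: BI as an assertion language for mutable data structures. In: POPL (2001)
17. Kurucz, Á., Németi, I., Sain, I., Simon, A.: Decidable and undecidable logics with a binary modality. Journal of Logic, Language and Information 4 (1995)
18. Lellmann, B., Pattinson, D.: Correspondence between modal Hilbert axioms and sequent rules with an application to S5. In: TABLEAUX (2013)
19. O'Hearn, P., Pym, D.: The logic of bunched implications. Bulletin of Symbolic Logic 5(2) (1999)
20. Park, J., Seo, J., Park, S.: A theorem prover for Boolean BI. In: POPL (2013)
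21. Pym, D.: The Semantics and Proof Theory of the Logic of Bunched Implications. Applied Logic Series 26 (2002)
22. Reynolds, J.: Separation logic: a logic for shared mutable data structures. In: LICS (2002)
23. Takano, M.: Subformula property as a substitute for cut-elimination in modal propositional logics. Mathematica Japonica 37 (1992)
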